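\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\HH{{\bf H}}

\begin{document}

\title{Flat connections on Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flatness question of Kotschick and Morita for Lefschetz fibrations over the sphere. We show that every non-trivial such fibration of genus at least two carries a foliation transverse to the fibers away from its critical points and one further point. If the fibration is not relatively minimal, the further point is not needed. Thus every such fibration is flat after one blow-up.

\smallskip
\noindent{\it Keywords:} Dehn twist, flat bundle, Hurwitz move, Lefschetz fibration, Nielsen realization, pseudo-Anosov map.

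\smallskip
\noindent{\it Mathematics Subject Classification:} 57K20, 57K43, 57R30, 57S05.
\end{abstract}

\maketitle

\section{Introduction}

Kotschick and Morita \cite{KM} asked whether every surface bundle over a surface is flat, that is, whether it carries a foliation transverse to the fibers; see also \cite{MT}. Equivalently, they asked whether the relation defining the monodromy can be lifted from the mapping class group to the diffeomorphism group. In this paper we take up the same question for Lefschetz fibrations over the sphere, and we answer it up to a single blow-up.

Let $X\to S^2$ be a Lefschetz fibration with closed fiber $\Sigma$ and at most one critical point in each fiber. We call it \emph{non-trivial} if some vanishing cycle is essential in $\Sigma$. It is \emph{relatively minimal} if all of them are. We call it \emph{flat} if the complement of the critical points carries a smooth two-dimensional foliation transverse to the fibers.

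The mapping class group as a whole does not lift \cite{Mo,Mar}. Over surfaces, there are bundles with a section that is not a leaf of any transverse foliation \cite{BCS,Ba}. On the positive side, every bundle becomes flat after a fiber sum with a product over a surface of sufficiently large genus \cite{KM}. We know of no published flatness result for general Lefschetz fibrations. By fragmentation, a transverse foliation exists after finitely many further points are removed. This gives no bound on their number, since the fragmentation norm on ${\rm Diff}_0(\Sigma)$ is unbounded \cite{BHW}. We prove the following.

\begin{theo}\label{theo:flat}
Let $X\to S^2$ be a non-trivial Lefschetz fibration of genus $g\geq 2$.

a) There is a smooth foliation transverse to the fibers on the complement of the critical points and one further point.

b) If the fibration is not relatively minimal, then it is flat. In particular, $X$ is flat after one blow-up.
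\end{theo}

For relatively minimal fibrations this falls short of flatness by one point, and we do not know whether that point can be removed. We also do not settle the original question for surface bundles.

Theorem \ref{theo:flat} follows from a lifting theorem for relations among Dehn twists. Let $t_c$ denote the mapping class of the right-handed twist about a curve $c$. By a \emph{twist about $c$} we mean a diffeomorphism that is supported in the interior of an annulus with core isotopic to $c$, and that is isotopic to the right-handed Dehn twist relative to the boundary of that annulus. It is \emph{standard} if it is a copy of one fixed model (Definition \ref{defi:standard}).

\begin{theo}\label{theo:lift}
Let $\Sigma$ be a closed oriented surface of genus at least two, and suppose that $t_{c_1}\cdots t_{c_n}=1$ with $n\geq1$.

a) If all the $c_i$ are essential, there are standard twists $\tau_i$ about $c_i$ such that $\tau_1\cdots\tau_n$ is supported in a disc.

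b) If some $c_i$ is essential and some $c_i$ bounds a disc, there are twists $\tau_i$ about $c_i$, all but one of them standard, such that $\tau_1\cdots\tau_n={\rm id}$.
\end{theo}

The proof has three steps. We first use Hurwitz moves to make $a=t_{c_1}t_{c_2}$ pseudo-Anosov, so that a loop splits the relation into factorizations of $a$ and of $a^{-1}$. The use of such a loop has a precedent in the work of Gallo, Kapovich and Marden on projective structures \cite{GKM}. Next we show that, for any factorization of a pseudo-Anosov class into twists, the pseudo-Anosov homeomorphism is a uniform limit of products of standard twists. The two sides of the loop therefore have holonomies close to the same map. Finally, we show that two diffeomorphisms close to a pseudo-Anosov map can be made to agree outside a disc by a conjugation.

These steps occupy Sections 2, 3 and 4. Section 5 contains the proof of Theorem \ref{theo:lift}, and Section 6 that of Theorem \ref{theo:flat}.

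All maps of $\Sigma$ preserve orientation, and products of maps are read from right to left. The words ``close'' and ``limit'' always refer to the uniform topology.

\section{Hurwitz moves and filling pairs}

\subsection{Positive relations.}
A \emph{positive relation} is a non-empty tuple $(c_1,\dots,c_n)$ of essential simple closed curves on $\Sigma$ with $t_{c_1}\cdots t_{c_n}=1$. We will use two results of Smith.

\begin{theo}[\cite{S1,S2}]\label{theo:smith}
In a positive relation, some $c_j$ is non-separating. Moreover, every essential simple closed curve on $\Sigma$ has non-zero geometric intersection number with some $c_j$.
\end{theo}

A \emph{Hurwitz move} is one of the replacements
$$(c_i,c_{i+1})\mapsto(t_{c_i}(c_{i+1}),\,c_i),\qquad (c_i,c_{i+1})\mapsto(c_{i+1},\,t_{c_{i+1}}^{-1}(c_i)).$$
Tuples related by such moves are called \emph{equivalent}. Any two entries can be brought unchanged to the first two places, by moving them to the left. Applying the first move twice to $(c_1,c_2)$ gives $(x(c_1),x(c_2))$, where $x=t_{c_1}t_{c_2}$.

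\subsection{Large intersection numbers.}
Orient the $c_i$, let $v_i\in H_1(\Sigma;\Z)$ be their classes, and put $s_{ij}=\langle v_i,v_j\rangle$. We choose the sign of the intersection form so that $t_{c_i}$ acts by $T_i(w)=w+\langle v_i,w\rangle v_i$. The quadratic form in the next proof, and its behavior under Hurwitz moves, are familiar from the theory of distinguished bases of vanishing cycles.

\begin{lem}\label{lem:two}
Every positive relation is equivalent to one with $|s_{ij}|\geq2$ for some $i,j$.
\end{lem}

\begin{proof}
For $m\in\Z^n$ set
$$q(m)=\sum_j m_j^2-\sum_{j<l}s_{jl}m_jm_l .$$
We first find $m\neq0$ with $q(m)=0$. By Theorem \ref{theo:smith} there is a class $w$ that pairs non-trivially with some $v_j$. Apply $T_n,\dots,T_1$ to $w$ in turn, and let $m_jv_j$ be the vector added by $T_j$. Then $m\neq 0$, and
$$m_j=\langle v_j,w\rangle+\sum_{l>j}s_{jl}m_l .$$
Since $T_1\cdots T_n=1$, we have $\sum m_jv_j=0$. Pairing this equation with $w$ gives $q(m)=0$.

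Under a Hurwitz move we transform $m$ so that $\sum m_jv_j$ is formally unchanged. When $c_i$ moves unchanged past its right neighbor $c_j$, its coefficient becomes $m_i-s_{ij}m_j$. When it moves past its left neighbor $c_j$, its coefficient becomes $m_i-s_{ji}m_j$. The other curves keep their coefficients. This transformation is invertible, and direct substitution shows that it preserves the value of $q$.

Suppose that $|s_{ij}|\leq1$ in all equivalent relations. Among these relations and all $m\neq0$ with $q(m)\leq0$, choose a pair minimizing $\sum|m_j|$. Choose $i$ with $|m_i|$ maximal; we may assume that $m_i>0$. Move $c_i$ step by step to the right end. At each step its coefficient changes by at most $m_i$. If the coefficient ever dropped below $m_i$, the first such value would lie in $[0,m_i)$, contradicting minimality. Hence $\sum_{j>i}s_{ij}m_j\leq0$. Moving $c_i$ to the left end gives $\sum_{j<i}s_{ji}m_j\leq0$ in the same way. If $e_i$ is the $i$-th basis vector, it follows that
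$$q(m-e_i)=q(m)-2m_i+1+\sum_{j>i}s_{ij}m_j+\sum_{j<i}s_{ji}m_j<0 .$$
So $m-e_i$ is non-zero and contradicts minimality.
\end{proof}

\begin{lem}\label{lem:three}
Every positive relation is equivalent to one with $i(c_1,c_2)\geq3$.
\end{lem}

\begin{proof}
It suffices to achieve $|s_{ij}|\geq 3$ for some $i,j$. By Lemma \ref{lem:two} we may assume that $s_{12}=2$. Put $x=T_1T_2$ and $u=v_1+v_2\neq0$. Then
$$x(u)=-u,\qquad x^{2N}(v_2)=v_2-4Nu .$$
If $\langle u,v_j\rangle=0$ for all $j\geq3$, then $T_1\cdots T_n(u)=-u$, which is impossible. So for some $j\geq 3$ the number $\langle x^{2N}(v_2),v_j\rangle$ is unbounded in $N$. Replacing $(c_1,c_2)$ by its image under $(t_{c_1}t_{c_2})^{2N}$ finishes the proof.
\end{proof}

\subsection{Filling pairs.}
If $i(c_1,c_2)\geq3$, then $t_{c_1}t_{c_2}$ is pseudo-Anosov on the subsurface filled by $c_1$ and $c_2$, by Thurston's construction \cite{Th}.

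\begin{pro}\label{pro:pair}
Every positive relation is equivalent to one in which $t_{c_1}t_{c_2}$ is pseudo-Anosov on $\Sigma$.
\end{pro}

\begin{proof}
Among the equivalent relations with $i(c_1,c_2)\geq3$, choose one for which the subsurface $Y$ filled by $c_1$ and $c_2$ has maximal $|\chi(Y)|$. Suppose that $Y\neq\Sigma$. By Theorem \ref{theo:smith}, some $c_j$ with $j\geq3$ crosses $\partial Y$.

The class $x=t_{c_1}t_{c_2}$ acts on the curve graph of $Y$ with positive translation length \cite{MM}. Hence the distance in that graph from $x^N(c_2)$ to the projection of $c_j$ tends to infinity with $N$. For large $N$ it follows that $i(x^N(c_2),c_j)\geq3$, and that every curve disjoint from both $x^N(c_2)$ and $c_j$ can be isotoped off $Y$. The subsurface filled by these two curves therefore contains $Y$. It is strictly larger, because it contains $c_j$. But these curves are the first two entries of an equivalent relation, a contradiction.
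\end{proof}

\section{Products of twists and pseudo-Anosov maps}

\begin{defi}\label{defi:standard}
Fix a smooth function $\phi:[0,1]\to[0,1]$ that equals $0$ on $[0,\frac14]$, equals $1$ on $[\frac34,1]$, and is strictly increasing in between. The model twist is the map $(\theta,s)\mapsto(\theta+\phi(s),s)$ of $\R/\Z\times[0,1]$, oriented so that the twist is right-handed. A \emph{standard twist} is obtained from the model by a smooth orientation preserving embedding of the annulus in $\Sigma$, extended by the identity.
\end{defi}

Let $\mathcal P(c_1,\dots,c_k)$ be the closure in ${\rm Homeo}(\Sigma)$ of the set of products $\tau_1\cdots\tau_k$, where $\tau_j$ is a standard twist about $c_j$. Surface homeomorphisms are limits of diffeomorphisms. Hence this set is invariant under conjugation by homeomorphisms isotopic to the identity. Also $\mathcal P(c_1)\cdots\mathcal P(c_k)\subset\mathcal P(c_1,\dots,c_k)$.

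\subsection{Measured laminations.}
Fix a hyperbolic metric on $\Sigma$, with universal cover $(\HH^2,d)$. For a measured geodesic lamination $\mu$, let $d_\mu(x,y)$ be the measure of the set of lifted leaves that strictly separate $x$ from $y$. For a simple closed curve $\alpha$, let $n_\alpha(x,y)$ be the number of its lifts that do so.

Suppose that $\mu$ has no closed leaves and that weighted simple closed geodesics $w_N\alpha_N$ converge to $\mu$. Then $w_N\to0$, and every lifted leaf of $\mu$ is a limit of lifts of the $\alpha_N$. Since $\mu$ has no atoms, $d_\mu$ is continuous, and $w_Nn_{\alpha_N}\to d_\mu$ uniformly on pairs of points at bounded distance.

We recall the following description of a pseudo-Anosov class $a$ from \cite[Chapter 6]{CB}. The class has invariant measured geodesic laminations $\lambda^+$ and $\lambda^-$, both minimal and filling, and a representative $\widehat A$ that preserves both. Collapsing the closures of the complementary regions of $\lambda^+\cup\lambda^-$, and of the segments into which each lamination cuts the leaves of the other, gives a map $\pi:\Sigma\to\Sigma$ homotopic to the identity. It satisfies $\pi\widehat A=A\pi$, where $A$ is the pseudo-Anosov homeomorphism in the class $a$. As $\pi$ is cell-like, it is a limit of homeomorphisms \cite{Da}.

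The two invariant measured foliations of $A$ define pseudo-metrics $\delta_\pm$ on the universal cover. With suitable labels, and with lifts understood, there is $K>1$ such that
$$\delta_\pm(\pi x,\pi y)=d_{\lambda^\pm}(x,y),\qquad \delta_\pm(Ax,Ay)=K^{\pm1}\delta_\pm(x,y).\eqno(3.1)$$
The sum $\delta_++\delta_-$ dominates the distance in the singular flat metric of $A$.

\subsection{A single twist.}

\begin{lem}\label{lem:twist}
Let $c$ be an essential curve and $\mu$ a minimal filling measured lamination. Let $\alpha_N$ be simple closed geodesics with $w_N\alpha_N\to\mu$, and let $\beta_N$ be the geodesic isotopic to $t_c(\alpha_N)$. For large $N$ there is $f_N\in\mathcal P(c)$ with $f_N(\alpha_N)=\beta_N$, such that the lifts of $f_N$ to $\HH^2$ are quasi-isometries with constants independent of $N$.
\end{lem}

\begin{proof}
Put $\mu'=t_c(\mu)$, so that $w_N\beta_N\to\mu'$ and $i(\mu,\mu')=i(\mu,c)^2>0$. A complete geodesic that does not cross $\mu$ contains $\mu$ in its closure, and hence crosses $\mu'$. By compactness there is $L$ such that $d_\mu+d_{\mu'}$ has a positive lower bound on pairs of points at distance $L$. Subdividing geodesic segments into pieces of length $L$, we find a constant $C$ such that for all large $N$
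$$C^{-1}d-C\ \leq\ w_N(n_{\alpha_N}+n_{\beta_N})\ \leq\ Cd+C.\eqno(3.2)$$
In particular $\alpha_N$ and $\beta_N$ fill $\Sigma$, and therefore so do $\alpha_N$ and $c$.

Fix a large $N$ and drop it from the notation. Put $\alpha$ and $c$ in minimal position, and give $\Sigma$ the dual structure of unit squares. All cone angles are at least $2\pi$. The curve $c$ is the core of a horizontal cylinder of height $1$ and circumference $m=i(c,\alpha)$. The curve $\alpha$ is the core of a vertical cylinder of width $1$. Each of these cylinders is dense in $\Sigma$.

The shear $S(\xi,\eta)=(\xi+m\eta,\eta)$ of the horizontal cylinder fixes its boundary, so it defines a homeomorphism of $\Sigma$. It is a limit of standard twists about $c$. The curves $\alpha$ and $S(\alpha)$ are flat geodesics of different slopes that miss the cone points. They bound no bigon, so they are in minimal position. A pair of curves in minimal position is unique up to ambient isotopy \cite[Lemma 2.9]{FM}. After moving the square structure by an isotopy, we may therefore assume that $\alpha$ and $S(\alpha)$ are the hyperbolic geodesics $\alpha_N$ and $\beta_N$. Set $f_N=S$.

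It remains to estimate $S$. Write $n_k=n_{S^k(\alpha)}$ and $\ell_k=d\xi-km\,d\eta$. The lifts of the cylinder about $S^k(\alpha)$ tile the universal cover, and each has width $1$ with respect to $|\ell_k|$. A flat geodesic projects without backtracking to the tree dual to this tiling. So $n_k(x,y)$ differs by at most $2$ from the integral of $|\ell_k|$ along the flat geodesic from $x$ to $y$. Since $\ell_{-1}=2\ell_0-\ell_1$ and $\ell_2=2\ell_1-\ell_0$, we obtain
$$n_{-1}\leq2n_0+n_1+8,\qquad n_2\leq n_0+2n_1+8 .$$
For any lift of $S$ we have $n_k(S^{\pm1}x,S^{\pm1}y)=n_{k\mp1}(x,y)$. Hence
$$(n_0+n_1)(S^{\pm1}x,S^{\pm1}y)\leq3(n_0+n_1)(x,y)+8 .$$
Multiplying by $w_N$ and using (3.2) gives the uniform quasi-isometry constants.
\end{proof}

\subsection{Approximating the pseudo-Anosov map.}

\begin{pro}\label{pro:closure}
Let $c_1,\dots,c_k$ be essential curves such that $a=t_{c_1}\cdots t_{c_k}$ is pseudo-Anosov. Then the pseudo-Anosov homeomorphism $A$ in the class $a$ lies in $\mathcal P:=\mathcal P(c_1,\dots,c_k)$.
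\end{pro}

\begin{proof}
Choose weighted simple closed geodesics $w_N\alpha_N\to\lambda^+$. Apply Lemma \ref{lem:twist} to $c_k$ and the $\alpha_N$, then to $c_{k-1}$ and the resulting geodesics, and so on. Composing, we get $F_N\in\mathcal P$ that carries $\alpha_N$ to the geodesic isotopic to $a(\alpha_N)$.

Lift $F_N$, $\widehat A$ and $A$ to $\HH^2$ so that they induce the same map of the circle at infinity, and use the same letters for the lifts. Uniform quasi-isometries with the same boundary map stay a uniformly bounded distance apart. So $d(F_Nx,\widehat Ax)$ is bounded independently of $x$ and $N$, and there is $R$ with
$$d_{\lambda^-}(F_Nx,\widehat Ax)\leq R\quad\hbox{for all $x$ and $N$}.\eqno(3.3)$$
We claim that
$$\sup_x\,d_{\lambda^+}(F_Nx,\widehat Ax)\longrightarrow0\quad\hbox{as }N\to\infty.\eqno(3.4)$$

Suppose not. By equivariance and compactness, after passing to a subsequence there are points $x_N\to x$ with $F_Nx_N\to y$ and $d_{\lambda^+}(y,\widehat Ax)>0$. Some lifted leaf $\widehat A(\ell)$ of $\lambda^+$ then strictly separates $y$ from $\widehat Ax$. Let $H$ be the open half-plane that is bounded by $\ell$ and contains $x$. Choose lifts $\ell_N$ of $\alpha_N$ converging to $\ell$, bounding half-planes $H_N\to H$. For large $N$ we have $x_N\in H_N$. The curve $F_N(\ell_N)$ is a geodesic, and $F_N$ agrees with $\widehat A$ at infinity. Hence the half-planes $F_N(H_N)$ converge to $\widehat A(H)$. So $y$ lies in the closure of $\widehat A(H)$, a contradiction. This proves (3.4).

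Let $\epsilon>0$. Take $N$ large, take a homeomorphism $h$ close to $\pi$, and put $G=hF_Nh^{-1}\in\mathcal P$. For $z=hx$, equation (3.1) gives
$$\delta_\pm(Gz,Az)\leq\delta_\pm(hF_Nx,\pi F_Nx)+d_{\lambda^\pm}(F_Nx,\widehat Ax)+\delta_\pm(A\pi x,Ahx).$$
By (3.3) and (3.4) we can thus arrange that, for all $z$,
$$\delta_+(Gz,Az)\leq\epsilon,\qquad \delta_-(Gz,Az)\leq R+1 .$$

Now let $G_j=A^jGA^{-j}$. This is the conjugate of $G$ by $A^jG^{-j}$, which is isotopic to the identity. Hence $G_j\in\mathcal P$. By (3.1),
$$(\delta_++\delta_-)(G_jz,Az)\leq K^j\epsilon+K^{-j}(R+1)\quad\hbox{for all }z .$$
Choosing first $j$ and then $\epsilon$ makes the right side arbitrarily small. Since $\mathcal P$ is closed, $A\in\mathcal P$.
\end{proof}

\section{Conjugacy outside a disc}

We need the following consequence of the deformation theorem of Edwards and Kirby \cite{EK} and of relative smoothing of surface homeomorphisms \cite{Mu}.

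\begin{theo}\label{theo:extend}
Let $C\subset U\subset\Sigma$, with $C$ compact and $U$ open. For every $\epsilon>0$ there is $\delta>0$ such that every smooth embedding $U\to\Sigma$ that is $\delta$-close to the inclusion agrees on $C$ with a diffeomorphism of $\Sigma$ that is $\epsilon$-close to the identity.
\end{theo}

A \emph{spine} of $\Sigma$ is an embedded finite graph whose complement is an open disc.

\begin{lem}\label{lem:spine}
For every pseudo-Anosov homeomorphism $A$ there is a spine $\Gamma$ with $A^{-1}\Gamma\cap\Gamma\cap A\Gamma=\emptyset$.
\end{lem}

\begin{proof}
Choose a spine $\Gamma$, polygonal in the flat metric of $A$, that misses the singular points and the finitely many fixed points of $A^2$. If its slopes are generic, then $\Gamma\cap A\Gamma$ and $\Gamma\cap A^2\Gamma$ are finite. Call three consecutive points of an orbit a \emph{triple} if they all lie on $\Gamma$. There are finitely many triples.

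Let $x$ belong to a triple. Choose a small disc $\Delta$ about $x$ that is disjoint from $A\Delta$ and $A^2\Delta$. Move $\Gamma$ inside $\Delta$, keeping its slopes generic, so that in $\Delta$ it avoids the finite sets $A^i\Gamma\cap A^j\Gamma$ with $-2\le i<j\le 2$ and $j-i\leq 2$. These sets are formed with the old graph. A triple of the new graph has at most one point in $\Delta$, and such a point would lie in one of these sets. So no triple of the new graph meets $\Delta$, and the number of triples has decreased. Repeating this removes them all.
\end{proof}

\begin{pro}\label{pro:disc}
Let $A$ be a pseudo-Anosov homeomorphism. There is a subsurface $N\subset\Sigma$, the complement of the interior of a smooth disc, with the following property. If diffeomorphisms $F$ and $G$ are sufficiently close to $A$, there is a diffeomorphism $h$ such that $hF=Gh$ on $N$. Moreover, $h$ is as close to the identity as we wish once $F$ and $G$ are close enough to $A$.
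\end{pro}

\begin{proof}
Let $\Gamma$ be as in Lemma \ref{lem:spine} and put $Z=\Gamma\cap A\Gamma$. Then $Z$ and $A^{-1}Z$ are disjoint. Choose open sets $V\supset Z$ and $V'\supset A^{-1}(\overline V)$ with disjoint closures. Next choose open sets $U\supset\Gamma$ and $U'\supset A\Gamma$ with $\overline U\cap\overline{U'}\subset V$. Choose $N\supset \Gamma$ as in the statement, with $N\subset U$ and $A(N)\subset U'$. Finally let $C\subset U'$ be a compact neighborhood of $A(N)$. All these sets depend only on $A$.

Let $F$ and $G$ be close to $A$. Apply Theorem \ref{theo:extend} to disjoint neighborhoods of $\overline V$ and $\overline{V'}$. We obtain a diffeomorphism $u$ close to the identity with $u=GF^{-1}$ on $V$ and $u={\rm id}$ on $V'$. Since $F^{-1}(V)\subset V'$, we have
$$GuF^{-1}=GF^{-1}=u\quad\hbox{on }V .$$
We may therefore define a map $e$ on $U\cup U'$ by $e=u$ on $U$ and $e=GuF^{-1}$ on $U'$.

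The map $e$ is a local diffeomorphism close to the inclusion, and it is injective on each of $U$ and $U'$. Suppose that $e(x)=e(y)$ with $x\in U$ and $y\in U'$. Then $x$ and $y$ are close to each other, so both lie in $V$. There $e=u$, and hence $x=y$. Thus $e$ is an embedding.

By Theorem \ref{theo:extend} there is a diffeomorphism $h$, close to the identity, that agrees with $e$ on $N\cup C$. For $x\in N$ we have $F(x)\in C$, and so $hF(x)=Gu(x)=Gh(x)$.
\end{proof}

\section{Lifting positive relations}

\subsection{Preliminaries.}
Hurwitz moves lift to tuples of diffeomorphisms, by
$$(\tau,\tau')\mapsto(\tau\tau'\tau^{-1},\tau)$$
and its inverse. These operations preserve the product. They take twists to twists about the corresponding curves, and standard twists to standard twists. It is therefore enough to prove Theorem \ref{theo:lift} for an equivalent tuple.

Curves that bound discs can be moved to the front without changing the others. Applying Proposition \ref{pro:pair} to the essential curves and renumbering, we may assume that the tuple is
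$$(o_1,\dots,o_r,c_1,\dots,c_n),$$
where the $o_i$ bound discs, the $c_j$ are essential, and $a=t_{c_1}t_{c_2}$ is pseudo-Anosov. We have $r=0$ in part (a) and $r\geq1$ in part (b). Let $A$ be the pseudo-Anosov homeomorphism in the class $a$, and let $N$ be given by Proposition \ref{pro:disc}.

\subsection{Proof of Theorem \ref{theo:lift}}
We have $t_{c_3}\cdots t_{c_n}=a^{-1}$. Apply Proposition \ref{pro:closure} to $a$ and to $a^{-1}$. We obtain standard twists $\tau_j$ about $c_j$ such that
$$\tau_1\tau_2\qquad\hbox{and}\qquad G:=(\tau_3\cdots\tau_n)^{-1}$$
are both as close to $A$ as we wish. Fix a point $p$ in the interior of $A(N)$. Let $\sigma_1,\dots,\sigma_r$ be standard twists about small circles, supported in a very small disc $D_0$ about $p$. Then $F:=\sigma_1\cdots\sigma_r\tau_1\tau_2$ is also close to $A$.

Proposition \ref{pro:disc} gives a diffeomorphism $h$ with $hF=Gh$ on $N$. It is close to the identity, and hence isotopic to it. Replace $\sigma_1,\dots,\sigma_r,\tau_1,\tau_2$ by their conjugates under $h$. These are again standard twists about the same isotopy classes of curves, and now
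$$k:=\sigma_1\cdots\sigma_r\tau_1\cdots\tau_n=hFh^{-1}G^{-1}$$
is the identity on $Gh(N)$. So $k$ is supported in the interior of a disc $D$, slightly larger than the complement of $Gh(N)$. This proves (a).

For (b), note that $h(D_0)$ lies in the interior of $Gh(N)$ if the approximations are good enough. We may therefore take $D$ disjoint from $h(D_0)$. Join $D$ by a band to the outer boundary of the annulus of $\sigma_1$. The result is a larger annulus $Q$ with the same core. The diffeomorphism $k^{-1}\sigma_1$ is supported in $Q$. It is isotopic to $\sigma_1$ relative to $\partial Q$, because $k$ is supported in a disc inside $Q$. So it is a twist about $o_1$. Using it in place of $\sigma_1$ makes the product the identity. \qed

\section{Transverse foliations}

The next lemma turns holonomy of small support into an isolated singular point. Let $\Delta$ be the unit disc, with coordinate $z$.

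\begin{lem}\label{lem:local}
Let $Y\to\Delta$, a point $p$ over $0$, and a diffeomorphism $\tau$ be given in one of the following ways.

(i) $Y$ is a Lefschetz fibration with one critical point $p$ and vanishing cycle $c$, and $\tau$ is a twist about $c$.

(ii) $Y=\Delta\times\Sigma$, and $\tau$ is supported in the interior of a disc.

\noindent Then $Y\setminus\{p\}$ has a smooth foliation transverse to the fibers, whose holonomy around $\partial\Delta$ is $\tau$.
\end{lem}

\begin{proof}
In case (i), take coordinates near $p$ in which $z=z_1z_2$, rescaling $\Delta$ if necessary, and put $s=|z_1|^2-|z_2|^2$. The set $\{s=0\}$ meets each regular fiber in the vanishing cycle, and meets the singular fiber only in $p$. Its complement is a product $\Delta\times(\Sigma\setminus c)$. The fiber coordinates on the two sides of $c$ are $(s,\arg z_1)$ and $(s,\arg z_2)$.

We may identify the fiber with $\Sigma$ so that $\tau$ is supported in the interior of an annulus $Q=\{|s|\leq s_0\}$. Relative to $\partial Q$, the map $\tau$ is isotopic to the monodromy. So over $\Delta\setminus\{0\}$ there is a transverse foliation with holonomy $\tau$ that is the product foliation outside $Q$.

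Choose a smooth family $\rho_t$, $0<t\leq1$, of reparametrizations of the coordinate $s$ that compress $Q$ onto $c$ as $t\to0$. We require $\rho_t$ to be the identity for $t$ near $1$. We also require it to be eventually constant on each compact subset of $\Sigma\setminus Q$, with limit a diffeomorphism $\Sigma\setminus Q\to\Sigma\setminus c$. Apply $\rho_{|z|}$ in the fiber over $z\neq0$, keeping $\arg z_1$ and $\arg z_2$ fixed. On each compact subset of $\Sigma\setminus c$, the new foliation is the product foliation for small $|z|$. It therefore extends smoothly over the central fiber minus $p$.

Case (ii) is the same, with $Q$ a disc containing the support of $\tau$ and $\rho_t$ compressing $Q$ to a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:flat}]
Apply Theorem \ref{theo:lift} to the vanishing cycles of $X$, and put $k=\tau_1\cdots\tau_n$. In the relatively minimal case $k$ is supported in a disc. Otherwise $k={\rm id}$.

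Over the sphere with $n+1$ discs removed, form the flat $\Sigma$-bundle with boundary holonomies $\tau_1,\dots,\tau_n,k^{-1}$. Fill in the first $n$ discs using Lemma \ref{lem:local}(i). Fill in the last one using Lemma \ref{lem:local}(ii), or using the product foliation if $k={\rm id}$. The result is a Lefschetz fibration with the same vanishing cycles as $X$. Since $g\geq2$, it is isomorphic to $X$ \cite{Ka,Mat}. It carries the required foliation.
\end{proof}

\begin{corol}
Every closed symplectic $4$-manifold has a blow-up that admits a flat Lefschetz fibration over $S^2$.
\end{corol}

\begin{proof}
By Donaldson's theorem \cite{Do}, the manifold has Lefschetz pencils of arbitrarily large genus $g$. Blowing up the base points gives Lefschetz fibrations over $S^2$. A fibration with no essential vanishing cycle has first Betti number $2g$, so these fibrations are non-trivial for large $g$. Now apply Theorem \ref{theo:flat}(b).
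\end{proof}

\begin{remark}
In the proof of Theorem \ref{theo:lift}(b), the diffeomorphism $k$ is absorbed by a twist whose annulus is disjoint from the disc $D$. In the relatively minimal case, the construction does not provide such an annulus for any of the vanishing cycles. This is the reason for the extra point in Theorem \ref{theo:flat}(a).
\end{remark}

\end{document}
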